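\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\vv}[1]{\mathsf{#1}}
\newcommand{\HH}{\mathbf H}
\newcommand{\ISP}{\mathbf{ISP}}
\newcommand{\VV}{\mathbf V}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\sse}{\subseteq}
\newcommand{\f}{\varphi}
\newcommand{\g}{\gamma}

\begin{document}
\title[Deciding universal completeness]{Universal completeness is decidable\\ for finitely generated quasivarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an algorithm can decide whether the quasivariety generated by finitely many finite algebras of finite type is universally complete, i.e., whether all its admissible clauses are valid. The same holds for active and for non-negative universal completeness. Nothing else is assumed about the algebras, so the result covers every finite-valued algebraizable logic. It follows from a theorem on free algebras: from a finite algebra $\alg A$ one can compute a number $N$ such that, if $\alg A^N$ embeds in a free algebra of the variety generated by $\alg A$, then so does $\alg A^k$ for every $k\ge 1$. We also solve, by means of varieties of lattices, the three separation problems posed by Aglian\`o and Ugolini.
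\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to show that {\em universal completeness} can be recognized by an algorithm whenever a quasivariety, or an algebraizable logic, is described by finitely many finite tables.

The model for such a result comes from structural completeness, the property that all admissible rules are derivable. Dywan \cite{Dywan} proved in 1978 that it is decidable for logics given by finite matrices. Metcalfe and R\"othlisberger \cite{MR} gave algorithms for structural completeness and for its active version in finitely generated quasivarieties, and Stronkowski \cite{Stronkowski} treated large classes of finitely generated varieties. These results rest on the fact that quasiequations are preserved by direct products, so that a single finite free algebra determines which of them are admissible.

Universal completeness asks the same of {\em clauses}, which may have several alternative conclusions. The disjunction property and Whitman's condition are familiar examples of admissible clauses. Clauses are not preserved by products, and the argument above is no longer available. Cabrer and Metcalfe \cite{CM} showed that a locally finite quasivariety is universally complete precisely when each of its finite members is {\em exact}, i.e., embeds in a free algebra. Aglian\`o and Ugolini \cite{AU} developed the algebraic theory of this property and of its active, passive, non-negative and hereditary forms. The resulting criteria involve infinitely many algebras. They allow one to find a counterexample if there is one, but they do not say when the search may stop, and positive instances have been established case by case, through dualities or descriptions of projective algebras. In fact \cite[Section 6]{AU} leaves the question open even for the variety generated by the lattice $\alg M_3$, and lists three separation problems for which no example was available.

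We prove that the search can always be stopped. For every finite algebra $\alg A$ there is a computable $N$ such that the exactness of $\alg A^N$ implies that of all the powers $\alg A^k$, $k\ge1$ (Theorem \ref{thm:main}). Hence, in a finitely generated quasivariety, the difference between structural and non-negative universal completeness is the exactness of one computable finite algebra. It follows that universal completeness, non-negative universal completeness and active universal completeness are decidable for finitely generated quasivarieties (Theorem \ref{thm:decide}). The last of these is equivalent to having exact unifiers. To our knowledge no such algorithm was known, even for lattices. By direct arguments we also settle the case of $\alg M_3$ and the three separation problems.

The proof builds an embedding into a free algebra by separating one pair of elements at a time. The pairs still waiting are kept apart in an auxiliary power of $\alg A$, and each step moves one coordinate of that power into the free algebra. This is done by composing substitutions, each of which repairs one assignment. With respect to a single assignment the variables behave in only boundedly many ways, and this is why a bounded hypothesis suffices. Several ingredients have well-known antecedents. We obtain absolute retracts from maximal essential extensions as in Taylor \cite{Taylor}, and our use of them was suggested by the model companions of Burris and Werner \cite{BW}. Composing one substitution for each assignment is in the spirit of Ghilardi \cite{Ghilardi}. Using a Ramsey theorem to make maps depend only on finite patterns is the method of canonical functions, see \cite{BPT}.

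Section \ref{sec:prelim} collects the background. Section \ref{sec:powers} proves the theorem on exact powers, and Section \ref{sec:uc} derives the characterizations and the algorithms. Section \ref{sec:lattices} deals with lattices, and Section \ref{sec:concl} indicates what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Exactness and universal completeness}
All algebras are nonempty and of finite type, and maps are composed from right to left. We write $\VV(\vv K)$ and $\QQ(\vv K)$ for the variety and the quasivariety generated by $\vv K$. If $\vv K$ is a finite set of finite algebras, then $\QQ(\vv K)=\ISP(\vv K)$, and we call this quasivariety {\em finitely generated}.

Let $\vv Q$ be a locally finite quasivariety, with countably generated free algebra $\alg F_{\vv Q}(\omega)$. A finite member of $\vv Q$ is {\em exact} if it embeds in $\alg F_{\vv Q}(\omega)$, and {\em unifiable} if it has a homomorphism into $\alg F_{\vv Q}(\omega)$. Both notions depend only on $\VV(\vv Q)$.

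A {\em clause} $\Sigma\Rightarrow\Delta$ consists of two finite sets of equations and is read as the universal closure of $\bigwedge\Sigma\to\bigvee\Delta$. It is {\em admissible} if it holds in $\alg F_{\vv Q}(\omega)$, {\em active} if $\Sigma$ is satisfiable in $\alg F_{\vv Q}(\omega)$, and {\em non-negative} if $\Delta\ne\emptyset$. The quasivariety $\vv Q$ is {\em universally complete} if every admissible clause is valid in $\vv Q$. Restricting this requirement to active or to non-negative clauses defines {\em active} and {\em non-negative universal completeness}. Restricting it to (active) clauses with exactly one conclusion defines {\em (active) structural completeness}.

\begin{lemma}[\cite{CM}, {\cite[Section 3]{AU}}]\label{lem:uc}
Let $\vv Q$ be a locally finite quasivariety. Then:
\begin{enumerate}
\item $\vv Q$ is universally complete if and only if all its finite members are exact;
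\item $\vv Q$ is non-negatively universally complete if and only if all its nontrivial finite members are exact;
\item $\vv Q$ is actively universally complete if and only if all its unifiable finite members are exact.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a finite $\alg B\in\vv Q$, take the clause in variables $x_b$, $b\in B$, whose premises are the operation tables of $\alg B$ and whose conclusions are the equations $x_b\approx x_c$ with $b\ne c$. It fails precisely in the algebras in which $\alg B$ embeds. So it is not valid in $\vv Q$, and it is admissible unless $\alg B$ is exact. It is non-negative if $\alg B$ is nontrivial, and active if $\alg B$ is unifiable.

Conversely, a clause that fails in $\vv Q$ fails in the finite algebra presented in $\vv Q$ by its variables and its premises. This algebra is nontrivial if the clause is non-negative, and unifiable if the clause is active. If it is exact, the clause is not admissible.
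\end{proof}

The corresponding facts for quasiequations are the following.

\begin{lemma}[\cite{Bergman,CM,DS}]\label{lem:sc}
A locally finite quasivariety $\vv Q$ is (actively) structurally complete if and only if all its (unifiable) finite members belong to $\ISP(\alg F_{\vv Q}(\omega))$.
\end{lemma}

\subsection{Points and absolute retracts}
From here to the end of Section \ref{sec:powers}, $\alg A$ is a finite algebra with $a\ge2$ elements. We let $\vv P$ be the class of algebras that embed in $\alg A^k$ for some integer $k\ge1$. Sets of variables are finite and nonempty, and $\alg F(X)\in\vv P$ is the free algebra of $\VV(\alg A)$ over $X$.

A {\em point} of an algebra $\alg B$ is a homomorphism $\alg B\to\alg A$. A map {\em separates} a pair if it takes different values on its two entries. Any two distinct elements of a member of $\vv P$ are separated by a point. We identify the points of $\alg F(X)$ with the assignments $X\to A$.

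For $j\ge0$ let $X_j=\{x_v:v\in A^j\}$ be a set of $a^j$ variables.

\begin{lemma}\label{lem:identify}
Given $j$ pairs of distinct elements of $\alg F(X)$, there is a map $\nu:X\to X_j$ whose extension $\alg F(X)\to\alg F(X_j)$ separates all of them. In particular, exactness of a finite algebra $\alg B\in\VV(\alg A)$ can be decided from $\alg A$ and $\alg B$.
\end{lemma}
\begin{proof}
Let $z_i$ be a point separating the $i$-th pair, and let $\nu(x)=x_{(z_1(x),\dots,z_j(x))}$. Each $z_i$ factors through $\nu$, which proves the first claim. Hence $\alg B$ is exact if and only if it embeds in the computable finite algebra $\alg F(X_j)$, where $j=|B|^2$.
\end{proof}

\begin{definition}
An algebra $\alg C\in\vv P$ is an {\em absolute retract} if every embedding of $\alg C$ in a member of $\vv P$ has a homomorphism as a left inverse.
\end{definition}

Thus a point of an absolute retract $\alg C$ extends to every member of $\vv P$ containing $\alg C$. The next lemma is the finite case of a standard construction \cite{Taylor}.

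\begin{lemma}\label{lem:hull}
Every nontrivial $\alg B\in\vv P$ is a subalgebra of an absolute retract.
\end{lemma}
\begin{proof}
Call an extension $\alg C\in\vv P$ of $\alg B$ {\em essential} if every homomorphism from $\alg C$ to a member of $\vv P$ that is injective on $B$ is injective. Choosing one separating point for each pair of distinct elements of $B$, we see that an essential extension has at most $a^{|B|^2}$ elements. Let $\alg C$ be one of largest size, and let $\alg C\le\alg D\in\vv P$.

Choose a surjective homomorphism $q:\alg D\to\alg E\in\vv P$, injective on $B$, with $|E|$ as small as possible. By minimality $\alg E$ is an essential extension of $q(\alg B)\cong\alg B$, so $|E|\le|C|$. Since $\alg C$ is essential, $q|_C$ is injective, and hence it is an isomorphism onto $\alg E$. Then $(q|_C)^{-1}q$ retracts $\alg D$ onto $\alg C$.
\end{proof}

\subsection{A Ramsey theorem}
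Write $[k]=\{1,\dots,k\}$. A surjection $\varrho:[K]\to[k]$ is {\em rigid} if $\min\varrho^{-1}(1)<\dots<\min\varrho^{-1}(k)$. The Graham--Rothschild theorem \cite{GR} states that for all $l\le k$ and every finite set of colors there is $K$ with the following property: for each coloring of the rigid surjections $[K]\to[l]$ there is a rigid $\varrho:[K]\to[k]$ such that all the maps $\tau\varrho$, with $\tau:[k]\to[l]$ rigid, have the same color.

The {\em pattern} of a word is the list of its distinct letters, in order of first occurrence.

\begin{lemma}\label{lem:ramsey}
Given a finite alphabet $\Lambda$, a finite set of colors and $k\ge1$, one can compute $K$ such that for each coloring of $\Lambda^K$ there is a surjection $\varrho:[K]\to[k]$ for which the color of $w\varrho$ depends only on the pattern of $w\in\Lambda^k$.
\end{lemma}
\begin{proof}
A word with $l$ distinct letters factors uniquely as $\iota\tau$, where $\tau$ is a rigid surjection onto $[l]$ and $\iota:[l]\to\Lambda$ is its pattern. Color $\tau$ by the function that sends each $\iota$ to the color of $\iota\tau$, and apply the Graham--Rothschild theorem successively for $l=1,\dots,\min(k,|\Lambda|)$. This shows that $K$ exists. The required property of $K$ is decidable, so $K$ can be found by search.
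\end{proof}

\section{Exact powers}\label{sec:powers}

This section is devoted to the following result. Exactness always refers to $\VV(\alg A)$.

\begin{theorem}\label{thm:main}
From a nontrivial finite algebra $\alg A$ one can compute an integer $N\ge1$ such that the following are equivalent:
\begin{enumerate}
\item $\alg A^N$ is exact;
\item $\alg A^k$ is exact for every integer $k\ge1$.
\end{enumerate}
\end{theorem}

We first define $N$. Let $r\ge1$ bound the arities of the operations of $\alg A$, and put
$$
k_0=a^{r+2},\qquad d=a\cdot2^{a^2},\qquad N_1=a^{\,d+2\cdot 2^{a^d}}.
$$
Let $N_0$ be the number given by Lemma \ref{lem:ramsey} for the alphabet $A^3$, for $a^a\cdot2^a\cdot a$ colors and for $k=k_0$. We set $N=\max(N_0,N_1)$.

Only the implication from (1) to (2) needs a proof. {\em Until that proof is complete we assume that $\alg A^N$ is exact.} By repeating coordinates, $\alg A^k$ is then exact for $1\le k\le N$.

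\subsection{Two facts on absolute retracts}
Our assumption makes every absolute retract, however large, behave like a projective algebra on its small subalgebras.

\begin{lemma}\label{lem:local}
Let $\alg C$ be an absolute retract, let $\alg D\le\alg C$ be generated by at most $d$ elements, and let $q:\alg R\to\alg C$ be a surjective homomorphism with $\alg R\in\VV(\alg A)$. Then there is a homomorphism $\ell:\alg D\to\alg R$ such that $q\ell$ is the inclusion of $\alg D$ in $\alg C$.
\end{lemma}
\begin{proof}
The algebra $\alg D$ has at most $a^d$ points. Call a set $W$ of points of $\alg D$ {\em sufficient} if any two distinct elements of $\alg C$ are separated by a point $g$ of $\alg C$ with $g|_D\in W$. For each $W$ that is not sufficient, fix distinct $b_W,c_W\in C$ witnessing this. Let $S$ consist of all these elements and of the generators of $\alg D$, so that $|S|\le d+2\cdot2^{a^d}$.

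We may suppose that $\alg C\le\alg A^L$ with $L$ finite and nonempty. Call two coordinates equivalent if each element of $S$ has the same entry at both; there are at most $N_1$ classes. The tuples that are constant on each class form a subalgebra $\alg E\le\alg A^L$ containing $S$, and hence $D$. It is isomorphic to $\alg A^k$ for some $k\le N_1$, so there is an embedding $\iota:\alg E\to\alg F(X)$. A choice of representatives for the classes gives a retraction $\varepsilon:\alg A^L\to\alg E$.

We claim that
$$
W=\{z\iota|_D: z\text{ is a point of }\alg F(X)\}
$$
is sufficient. If it is not, then $b_W,c_W\in E$, and some point $z$ separates $\iota(b_W)$ from $\iota(c_W)$. The point $z\iota\varepsilon|_C$ then separates $b_W$ from $c_W$ and its restriction to $D$ is in $W$, a contradiction.

Let $I$ be the set of pairs $(g,z)$, where $g$ is a point of $\alg C$, $z$ is a point of $\alg F(X)$ and $g|_D=z\iota|_D$. It is finite, and it contains $(z\iota\varepsilon|_C,z)$ for every $z$. Evaluation gives homomorphisms $\alpha:\alg C\to\alg A^I$ and $\beta:\alg F(X)\to\alg A^I$ with $\alpha|_D=\beta\iota|_D$. As $W$ is sufficient, $\alpha$ is injective, so it has a left inverse $\alpha'$. By freeness there is $\beta':\alg F(X)\to\alg R$ with $q\beta'=\alpha'\beta$, and $\ell=\beta'\iota|_D$ is as required.
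\end{proof}

Next we select a set of values which is large enough to test equations, and which variables can be forced to take.

\begin{lemma}\label{lem:U}
There is a set $U\sse A$ such that, for all $X$ and all $m\ge1$:
\begin{enumerate}
\item any two distinct elements of $\alg F(X)$ are separated by an assignment $X\to U$;
\item every homomorphism $\alg A^m\to\alg A$ maps $U^m$ into $U$;
\item the subalgebra of $\alg A\times\alg F(X)$ generated by $U\times X$ is contained in an absolute retract $\alg C$ such that, for all $\g\in U\times X$ and $u\in U$, some point of $\alg C$ sends $\g$ to $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed the free algebra on $a\cdot2^a$ variables in an absolute retract $\alg C_0$. To each variable $y$ associate the set $\{g(y):g\text{ is a point of }\alg C_0\}$. Some $a$ of the variables, which we name $y_b$ for $b\in A$, are associated to the same set. Let $U$ be this set, and let $y$ be one of the $y_b$.

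For (1), let $z:X\to A$ separate the given elements. Their images under the substitution $x\mapsto y_{z(x)}$ are distinct, so they are separated by a point $g$ of $\alg C_0$. Thus the assignment $x\mapsto g(y_{z(x)})$, which takes values in $U$, separates the given elements. In particular $|U|\ge2$.

For (2), let $\psi:\alg A^m\to\alg A$ be a homomorphism and let $u_i=g_i(y)$ for points $g_1,\dots,g_m$ of $\alg C_0$. Then $c\mapsto\psi(g_1(c),\dots,g_m(c))$ is a point of $\alg C_0$ that sends $y$ to $\psi(u_1,\dots,u_m)$.

For (3), let $\Gamma=U\times X$ and let $\alg B$ be the subalgebra it generates. Let $I$ be the set of all families $(g,(g_\g)_{\g\in\Gamma})$ in which $g$ is a point of $\alg B$, each $g_\g$ is a point of $\alg C_0$, and $g_\g(y)=g(\g)$. Evaluation gives homomorphisms $\alpha:\alg B\to\alg A^I$ and $\alpha_\g:\alg C_0\to\alg A^I$, with $\alpha_\g(y)=\alpha(\g)$.

Every point $g$ of $\alg B$ with $g(\Gamma)\sse U$ occurs in a member of $I$. These points include the first projection and the points induced by the assignments $X\to U$, so $\alpha$ is injective by (1). If $h$ is any point of $\alg C_0$, the constant assignment $x\mapsto h(y)$ induces a point $g$ of $\alg B$ with $(g,(h)_{\g\in\Gamma})\in I$. So each $\alpha_\g$ is injective as well.

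Now identify $\alg B$ with $\alpha(\alg B)$ and let $\alg C$ be an absolute retract containing $\alg A^I$. Since $\alg C_0$ is an absolute retract, each of its points extends to $\alg C$ along $\alpha_\g$. This gives (3).
\end{proof}

\subsection{Approximate embeddings}
Fix $U$ as in Lemma \ref{lem:U}. For $m\ge1$ let $\alg G(m,X)$ be the subalgebra of $\alg A^m\times\alg F(X)$ generated by $U^m\times X$. Its elements are the pairs
$$
\bigl(t(u^1,\dots,u^n),\ t(x_1,\dots,x_n)\bigr),
$$
where $t$ is an $n$-ary term, $u^1,\dots,u^n\in U^m$ and $x_1,\dots,x_n\in X$. It is important that the variables $x_l$ need not be distinct, and that equal variables may be accompanied by different tuples.

\begin{definition}
For $j\ge0$, condition $(E_j)$ states the following. For every $\alg B\in\vv P$ and any $j$ pairs of distinct elements of $\alg B$, there is a homomorphism
$$
(\eta,\kappa):\alg B\longrightarrow\alg G(m,X),
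$$
for some $m$ and $X$, such that $\eta:\alg B\to\alg A^m$ is injective and $\kappa:\alg B\to\alg F(X)$ separates the given pairs.
\end{definition}

We will prove $(E_j)$ by induction on $j$. Its witnesses can be put in a normal form.

\begin{lemma}\label{lem:normal}
If $(E_j)$ holds, then we may require that $X=X_j$. If $\alg B$ is an absolute retract, we may also require that every point of $\alg B$ is a coordinate of $\eta$.
\end{lemma}
\begin{proof}
For the first claim, take $\nu$ from Lemma \ref{lem:identify} and note that $\mathrm{id}\times\nu$ maps $\alg G(m,X)$ into $\alg G(m,X_j)$. For the second, any point of $\alg B$ has the form $\psi\eta$ for a homomorphism $\psi:\alg A^m\to\alg A$. By Lemma \ref{lem:U}(2), the homomorphism $(v,\f)\mapsto((v,\psi(v)),\f)$ maps $\alg G(m,X)$ into $\alg G(m+1,X)$. Thus the points of $\alg B$ can be added to $\eta$ one at a time.
\end{proof}

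\begin{lemma}\label{lem:base}
Condition $(E_0)$ holds.
\end{lemma}
\begin{proof}
A {\em system} on $\alg A^k$ consists of a map $\kappa:A^k\to F(\{x\})$, sets $T(c)\sse A$ for $c\in A^k$, and maps $g_{p,q}:A^k\to A$ for $p,q\in A^k$, such that:
\begin{enumerate}
\item[(a)] $\kappa$ and all the $g_{p,q}$ are homomorphisms;
\item[(b)] $g_{p,q}(p)\ne g_{p,q}(q)$ whenever $p\ne q$;
\item[(c)] $g_{p,q}(c)\in T(c)$ for all $c,p,q$;
\item[(d)] for each $c$ there is a term $t$, of some arity $n$, with $t(x,\dots,x)=\kappa(c)$ and $t^{\alg A}(U^n)=T(c)$.
\end{enumerate}
Given a system, put $m=a^{2k}$ and $\eta(c)=(g_{p,q}(c))_{p,q}\in A^m$. Then $\eta$ is an embedding by (a) and (b). By (c) and (d), each entry of $\eta(c)$ is a value of $t^{\alg A}$ on $U^n$, where $t$ is the term for $c$. Hence $(\eta(c),\kappa(c))\in G(m,\{x\})$. So it suffices to find a system on every $\alg A^k$.

We start with $k=N_0$. Take an embedding of $\alg A^{N_0}$ in a free algebra, and write it as $c\mapsto t_c(x_1,\dots,x_n)$. Let $\kappa(c)=t_c(x,\dots,x)$ and $T(c)=t_c^{\alg A}(U^n)$. For each $p,q$ choose $u\in U^n$, separating $t_p$ from $t_q$ if $p\neq q$, and let $g_{p,q}(c)=t_c^{\alg A}(u)$. This is possible by Lemma \ref{lem:U}(1), and it defines a system.

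Read a triple $(c,p,q)$ as a word over $A^3$ and give it the color $(\kappa(c),T(c),g_{p,q}(c))$. Let $\varrho:[N_0]\to[k_0]$ be as in Lemma \ref{lem:ramsey}, and restrict the system along the embedding $c\mapsto c\varrho$ of $\alg A^{k_0}$ in $\alg A^{N_0}$. We obtain a system on $\alg A^{k_0}$ in which the color of a triple depends only on its pattern. Since $k_0\ge a^3$, every pattern receives a color.

Now let $k$ be arbitrary. For $c,p,q\in A^k$, let $\kappa(c)$ and $T(c)$ be the first two components of the color of the pattern of $(c,c,c)$, and let $g_{p,q}(c)$ be the third component of the color of the pattern of $(c,p,q)$. Each instance of (a)--(d) involves only elements of a subalgebra $\alg S\le\alg A^k$ with at most $r+2$ generators. Delete every coordinate at which the entries of these generators repeat those at an earlier coordinate. At most $k_0$ coordinates remain, and we repeat the last one until there are exactly $k_0$. This embeds $\alg S$ in $\alg A^{k_0}$ and preserves the pattern of every triple from $S$. The instance therefore follows from the corresponding instance in $\alg A^{k_0}$.
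\end{proof}

\subsection{Separating one more pair}
In this subsection we assume $(E_j)$ and we write
$$
X=X_j,\qquad \Gamma=U\times X,\qquad \alg G=\alg G(1,X).
$$
The set $\Gamma$ generates $\alg G$. We also use it as a set of variables, and we let $\pi:\alg F(\Gamma)\to\alg G$ be the surjective homomorphism that is the identity on $\Gamma$.

\begin{definition}
An element $\f\in F(\Gamma)$ is {\em full} if $\f=t(\g_1,\dots,\g_n)$ for some $\g_1,\dots,\g_n\in\Gamma$, not necessarily distinct, and some $n$-ary term $t$ with $U\sse t^{\alg A}(U^n)$. An endomorphism $\sigma$ of $\alg F(\Gamma)$ is {\em full} if $\sigma(\g)$ is full for every $\g\in\Gamma$.
\end{definition}

Two facts follow at once from the description of the elements of $\alg G(m,\Gamma)$:
\begin{enumerate}
\item[(F1)] if $\f$ is full, then $(u,\f)\in G(m,\Gamma)$ for all $m$ and all $u\in U^m$;
\item[(F2)] if $(v,\f)\in G(m,\Gamma)$ and each element of $U$ is an entry of $v$, then $\f$ is full.
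\end{enumerate}
If $\sigma$ is full, then $\mathrm{id}\times\sigma$ maps $\alg G(m,\Gamma)$ into itself by (F1). Applying this to $(u,\f)$, where $u$ lists $U$ and $\f$ is full, we see from (F2) that $\sigma(\f)$ is full. Hence full endomorphisms are closed under composition.

The next lemma is the heart of the proof. Note that $e$ does not depend on $z$.

\begin{lemma}\label{lem:one}
Given $j+1$ pairs of distinct elements of $\alg G$, there is an endomorphism $e$ of $\alg G$ that separates them and has the following property. For every point $z$ of $\alg F(\Gamma)$ there are a full endomorphism $\sigma$ of $\alg F(\Gamma)$ and a point $h$ of $\alg G$ such that
$$
\pi\sigma=e\pi\qquad\text{and}\qquad z\sigma=h\pi.
$$
\end{lemma}
\begin{proof}
Let $\alg C\ge\alg G$ be the absolute retract of Lemma \ref{lem:U}(3). Apply $(E_j)$ to $\alg C$ and to the first $j$ pairs, obtaining $(\eta,\kappa):\alg C\to\alg G(m,X)$ in the normal form of Lemma \ref{lem:normal}. By the choice of $\alg C$,
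\begin{equation}\label{eq:entries}
\text{for every $\g\in\Gamma$, each element of $U$ is an entry of $\eta(\g)$.}
\end{equation}
Since $\eta$ is injective, one of its coordinates $\eta_i$ separates the last pair. So the homomorphism $f=(\eta_i,\kappa):\alg C\to\alg G$ separates all $j+1$ pairs. We let $e$ be its restriction to $\alg G$.

Consider the set
$$
R=\{(c,\f)\in C\times F(\Gamma):\ (\eta(c),\f)\in G(m,\Gamma)\ \text{ and }\ \pi(\f)=f(c)\},
$$
which is closed under the operations. We claim that it projects onto $C$. Given $c\in C$, write
$$
(\eta(c),\kappa(c))=\bigl(t(u^1,\dots,u^n),\,t(x_1,\dots,x_n)\bigr)
$$
with $u^l\in U^m$ and $x_l\in X$. Put $\g_l=(u^l_i,x_l)\in\Gamma$ and $\f=t(\g_1,\dots,\g_n)\in F(\Gamma)$. Then $(c,\f)\in R$, as claimed.

Now fix a point $z$ of $\alg F(\Gamma)$, and for $c\in C$ let
$$
Z(c)=\{z(\f):(c,\f)\in R\}\sse A.
$$
Color each variable $x\in X$ by the family $(Z(u,x))_{u\in U}$. There are at most $2^{a^2}$ colors. Let $Y\sse X$ contain one variable of each color that occurs, and let $\rho:X\to Y$ preserve colors. The map $(u,x)\mapsto(u,\rho(x))$ extends to an endomorphism $\bar\rho$ of $\alg G$, namely the identity on the first coordinate and the substitution $\rho$ on the second. Its image $\alg D$ is generated by $U\times Y$, a set with at most $d$ elements.

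By Lemma \ref{lem:local}, applied to the projection $\alg R\to\alg C$, there is a homomorphism $s:\alg D\to\alg F(\Gamma)$ with $(c,s(c))\in R$ for all $c\in D$. Let $h=zs\bar\rho$, which is a point of $\alg G$. For each $\g=(u,x)\in\Gamma$ we have
$$
h(\g)=zs(u,\rho(x))\in Z(u,\rho(x))=Z(\g).
$$
So we can choose $\sigma(\g)\in F(\Gamma)$ with $(\g,\sigma(\g))\in R$ and $z\sigma(\g)=h(\g)$. These choices define an endomorphism $\sigma$ of $\alg F(\Gamma)$. The equalities $\pi\sigma=e\pi$ and $z\sigma=h\pi$ hold on $\Gamma$, hence everywhere. Finally $(\eta(\g),\sigma(\g))\in G(m,\Gamma)$, so $\sigma$ is full by \eqref{eq:entries} and (F2).
\end{proof}

We can now treat all the points of $\alg F(\Gamma)$ together.

\begin{lemma}\label{lem:all}
Given $j+1$ pairs of distinct elements of $\alg G$, there is a homomorphism $\lambda:\alg G\to\alg F(\Gamma)$ that separates them and sends each $\g\in\Gamma$ to a full element.
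\end{lemma}
\begin{proof}
Let $z_1,\dots,z_M$ be the points of $\alg F(\Gamma)$. First choose endomorphisms $e_1,\dots,e_M$ of $\alg G$, in this order, by applying Lemma \ref{lem:one} at stage $l$ to the images of the given pairs under $e_{l-1}\cdots e_1$. Then $e_M\cdots e_1$ separates the given pairs.

Next choose full endomorphisms $\sigma_M,\dots,\sigma_1$ of $\alg F(\Gamma)$, in this order. At stage $l$ we apply the property of $e_l$ to the point $z_l\sigma_M\cdots\sigma_{l+1}$. This gives $\sigma_l$ and a point $h_l$ of $\alg G$ with
$$
\pi\sigma_l=e_l\pi\qquad\text{and}\qquad z_l\sigma_M\cdots\sigma_l=h_l\pi.
$$
The endomorphism $\sigma=\sigma_M\cdots\sigma_1$ is full, and for every $l$
$$
z_l\sigma=h_l\pi\sigma_{l-1}\cdots\sigma_1=h_le_{l-1}\cdots e_1\pi.
$$
Since the points $z_l$ separate the elements of $\alg F(\Gamma)$, it follows that $\ker\pi\sse\ker\sigma$. Hence $\sigma=\lambda\pi$ for a homomorphism $\lambda:\alg G\to\alg F(\Gamma)$, and each $\lambda(\g)=\sigma(\g)$ is full. Moreover $\pi\lambda\pi=\pi\sigma=e_M\cdots e_1\pi$. As $\pi$ is onto, $\pi\lambda=e_M\cdots e_1$, and so $\lambda$ separates the given pairs.
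\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition $(E_0)$ is Lemma \ref{lem:base}. Assume $(E_j)$, keep the notation of the previous subsection, and take $j+1$ pairs of distinct elements of some $\alg B\in\vv P$. Let $(\eta,\kappa):\alg B\to\alg G(m,X)$ witness $(E_j)$ for the first $j$ pairs, and let $\eta_i$ be a coordinate that separates the last one. Then $f=(\eta_i,\kappa):\alg B\to\alg G$ separates all the pairs. Apply Lemma \ref{lem:all} to their images, obtaining $\lambda$.

The homomorphism
$$
\alg G(m,X)\longrightarrow\alg A^m\times\alg F(\Gamma),\qquad (v,\f)\longmapsto(v,\lambda(v_i,\f)),
$$
sends a generator $(u,x)$ to $(u,\lambda(u_i,x))$, which belongs to $G(m,\Gamma)$ by (F1). Its whole image is therefore contained in $\alg G(m,\Gamma)$. Thus $(\eta,\lambda f)$ maps $\alg B$ into $\alg G(m,\Gamma)$, its first component is injective, and its second component separates the $j+1$ pairs. This proves $(E_{j+1})$.

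So $(E_j)$ holds for all $j$. Applying it to the list of all pairs of distinct elements of $\alg A^k$, we obtain an embedding $\kappa$ of $\alg A^k$ in a free algebra.
\end{proof}

No exponent works for all finite algebras at once.

\begin{example}\label{ex:unary}
Let $A=\{1,\dots,a\}$ with $a\ge4$, and take all the maps $A\to A$ as unary operations. The free algebra on one generator is $\alg A^a$, which is therefore exact. Each nonconstant element of $\alg F(X)$ depends on exactly one variable, and its nonconstant images under the operations depend on the same variable.

An embedding of $\alg A^{a+1}$ in $\alg F(X)$ would fix the constants and send nonconstant tuples to nonconstant elements. Every nonconstant tuple is sent by some operation to a nonconstant $\{1,2\}$-valued tuple, and any two $\{1,2\}$-valued tuples are images of a single tuple, since $a\ge4$. So the embedding would use only one variable, which is impossible as $a^{a+1}>a^a$. Hence $\alg A^{a+1}$ is not exact.
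\end{example}

\section{Universal completeness}\label{sec:uc}

\subsection{From structural to universal completeness}
We can now say exactly what must be added to structural completeness in order to obtain its universal counterparts.

\begin{theorem}\label{thm:char}
Let $\vv Q$ be a nontrivial quasivariety such that $\VV(\vv Q)$ is generated by algebras with at most $n$ elements. Let $\alg B=\alg F_{\vv Q}(n)$ and let $N$ be the number given by Theorem \ref{thm:main} for $\alg B$. Then:
\begin{enumerate}
\item $\vv Q$ is non-negatively universally complete if and only if it is structurally complete and $\alg B^N$ is exact;
\item $\vv Q$ is actively universally complete if and only if it is actively structurally complete and $\alg B^N$ is exact;
\item $\vv Q$ is universally complete if and only if it is structurally complete and both $\alg B^N$ and the trivial algebra are exact.
\end{enumerate}
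\end{theorem}
\begin{proof}
The quasivariety $\vv Q$ is locally finite, and the given generators of $\VV(\vv Q)$ are homomorphic images of $\alg B$. So $\alg B$ is finite and nontrivial, $\VV(\alg B)=\VV(\vv Q)$, and $\ISP(\alg F_{\vv Q}(\omega))=\ISP(\alg B)$. As $\alg B^N$ is nontrivial and unifiable, the conditions are necessary by Lemma \ref{lem:uc}.

Conversely, suppose that $\alg B^N$ is exact. By Theorem \ref{thm:main}, every nontrivial finite member of $\ISP(\alg B)$ is exact. A trivial algebra is exact as soon as it is unifiable. Sufficiency now follows from Lemmas \ref{lem:uc} and \ref{lem:sc}.
\end{proof}

\begin{theorem}\label{thm:decide}
There are algorithms which, given a finite set $\vv K$ of finite algebras, decide whether $\QQ(\vv K)$ is universally complete, whether it is non-negatively universally complete, and whether it is actively universally complete.
\end{theorem}
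\begin{proof}
The trivial quasivariety has all three properties. Otherwise we compute $\alg B$ and $N$ as in Theorem \ref{thm:char}. Structural completeness and active structural completeness of $\vv Q=\QQ(\vv K)$ are decidable \cite{MR}. Indeed, they say respectively that $\alg D$, or $\alg D\times\alg F_{\vv Q}(1)$, belongs to $\ISP(\alg B)$ for each $\alg D\in\vv K$. The remaining conditions are decidable by Lemma \ref{lem:identify}.
\end{proof}

Stronkowski \cite{Stronkowski} proved that structural completeness and active structural completeness of $\VV(\alg A)$ are decidable when the finite algebra $\alg A$ is a semigroup, or generates a congruence modular or congruence meet-semidistributive variety. Theorem \ref{thm:char} applies to $\VV(\alg A)$ as well, so we obtain the following.

\begin{corollary}
In each of these three cases, the three properties of Theorem \ref{thm:decide} are decidable for the variety $\VV(\alg A)$.
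\end{corollary}

For an algebraizable logic \cite{BP}, each of our three properties is equivalent to the same property of its equivalent quasivariety \cite[Section 2.4]{AU}. If the logic is determined by finitely many finite matrices, that quasivariety is generated by the algebras of their Leibniz reductions, which can be computed. Hence:

\begin{corollary}
Universal completeness, non-negative universal completeness and active universal completeness are decidable for algebraizable logics given by finitely many finite matrices in a finite language.
\end{corollary}

\subsection{Primitive universal quasivarieties}
A quasivariety $\vv Q$ is {\em primitive} if all its subquasivarieties are structurally complete. Equivalently, $\vv Q'=\HH(\vv Q')\cap\vv Q$ for each subquasivariety $\vv Q'$. It is {\em primitive universal} if all its subquasivarieties are universally complete.

\begin{corollary}
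Given a finite set $\vv K$ of finite algebras, it is decidable whether $\QQ(\vv K)$ is primitive universal, and whether all its subquasivarieties are non-negatively universally complete.
\end{corollary}
\begin{proof}
Both properties imply that $\vv Q=\QQ(\vv K)$ is primitive. By \cite[Proposition 5.1.24]{Gorbunov}, $\vv Q$ is primitive if and only if each finite relatively subdirectly irreducible $\alg S\in\vv Q$ embeds in every member of $\vv Q$ that maps onto it. These algebras $\alg S$ embed in members of $\vv K$ and can be listed effectively \cite{MR}. For each of them it is enough to test the members of $\vv Q$ with at most $|S|$ generators. So primitivity is decidable.

If $\vv Q$ is primitive, each subquasivariety is closed under homomorphic images within $\vv Q$. It is therefore generated by the relatively subdirectly irreducible members of $\vv Q$ that it contains. It remains to apply Theorem \ref{thm:decide} to the finitely many sets of such algebras.
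\end{proof}

\section{Applications to lattices}\label{sec:lattices}

Aglian\`o and Ugolini \cite[Section 6]{AU} ask for:
\begin{enumerate}
\item[(I)] a structurally complete and passively universally complete quasivariety that fails to be universally complete;
\item[(II)] a non-negatively universally complete quasivariety with a subquasivariety that lacks this property;
\item[(III)] a universally complete variety that fails to be primitive universal.
\end{enumerate}
Here {\em passive universal completeness} means that all the clauses that are not active are valid. It holds in every quasivariety of lattices, since there every clause is active. Theorem \ref{thm:char} shows that the point at issue is the behavior of products of free algebras. For lattices this can often be determined by hand, and it provides all three examples.

\subsection{Modular lattices}

\begin{theorem}\label{thm:modular}
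For a locally finite quasivariety $\vv Q$ of modular lattices the following are equivalent:
\begin{enumerate}
\item $\vv Q$ is structurally complete;
\item $\vv Q$ is universally complete.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (2) implies (1). If (1) holds, then by Lemma \ref{lem:sc} every finite member of $\vv Q$ embeds in a finite power of a finite free algebra of $\vv Q$. So it is enough to show that the product of two finite projective members $\alg L_1,\alg L_2$ of $\vv Q$ is projective.

Let $q:\alg F\to\alg L_1\times\alg L_2$ be onto, with $\alg F$ free in $\vv Q$. Choose $u,v$ with $q(u)=(1,0)$ and $q(v)=(0,1)$, and let $o=u\wedge v$. Then $q$ maps $[o,u]$ onto $L_1\times\{0\}$ and $[o,v]$ onto $\{0\}\times L_2$. By projectivity these maps have sections $s_1:\alg L_1\to[o,u]$ and $s_2:\alg L_2\to[o,v]$.

For $x\in[o,u]$ and $y\in[o,v]$, modularity gives $x\vee y=(x\vee v)\wedge(u\vee y)$. By the transposition principle, the maps $x\mapsto x\vee v$ and $y\mapsto u\vee y$ preserve meets on these intervals. Hence $(x,y)\mapsto x\vee y$ is a lattice homomorphism on $[o,u]\times[o,v]$, as is well known. Therefore $(b,c)\mapsto s_1(b)\vee s_2(c)$ is a section of $q$, and $\alg L_1\times\alg L_2$ is a retract of $\alg F$.
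\end{proof}

The varieties $\VV(\alg M_n)$, $3\le n<\omega$, are primitive \cite{Gorbunov}. The variety generated by the Fano lattice, the lattice of subspaces of $(\mathbb Z_2)^3$, is structurally complete but not primitive \cite{Bergman}. Both facts are discussed in \cite[Section 5.1]{AU}. Together with Theorem \ref{thm:modular} they give the following.

\begin{corollary}
Each $\VV(\alg M_n)$, and in particular $\VV(\alg M_3)$, is primitive universal. The variety generated by the Fano lattice is universally complete and has a subquasivariety that is not even structurally complete. It therefore solves {\rm(II)} and {\rm(III)}.
\end{corollary}

\subsection{A nonmodular example}
Let $\alg 3$ be the three-element chain. Let $\alg L$ be the lattice obtained from $\alg 3\times\alg 3$ by replacing its middle element with a two-element chain; it is usually called $\alg L_{15}$. It is subdirectly irreducible and satisfies Whitman's condition, and the subdirectly irreducible members of $\VV(\alg L)$ are its sublattices $\alg 2$, $\alg N_5$ and $\alg L$ (see \cite{JR}). So $\VV(\alg L)=\QQ(\alg L)$. A finite lattice satisfying Whitman's condition generates a primitive quasivariety (\cite{DaveySands}; see \cite[Section 5.1]{AU}), and hence $\VV(\alg L)$ is primitive.

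\begin{theorem}
The primitive variety $\VV(\alg L)$ is not universally complete. It therefore solves {\rm(I)}.
\end{theorem}
\begin{proof}
Suppose that $\alg L^2$ is a sublattice of a finite free algebra $\alg F$ of $\VV(\alg L)$, and let $(b,c)$ generate the monolith of $\alg L$. Some homomorphism $g:\alg F\to\alg L$ separates $(b,0)$ from $(c,0)$, and so it is injective on $L\times\{0\}$. Every congruence of a product of two lattices is a product congruence, so $g(\alg L^2)\cong\alg L\times(\alg L/\theta)$ for some $\theta$. Comparing sizes, $\alg L/\theta$ is trivial. Thus, after composing with an automorphism of $\alg L$, the map $g$ extends the first projection of $\alg L^2$. In the same way the second projection extends to $\alg F$. Hence $\alg L^2$ is a retract of $\alg F$.

The chain $\alg 3$ is a homomorphic image of $\alg L$, and so a retract of it. Then $\alg 3\times\alg 3$ is a retract of $\alg L^2$, and it is projective in $\VV(\alg L)$. Being a homomorphic image of $\alg L$, it must embed in $\alg L$. This is impossible, since its middle element is both a proper meet and a proper join, which violates Whitman's condition. So $\alg L^2$ is not exact, and Lemma \ref{lem:uc} applies.
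\end{proof}

\section{Conclusions}\label{sec:concl}

For finitely generated quasivarieties, universal completeness and its active and non-negative forms are decidable, just like their structural counterparts. The examples of Section \ref{sec:lattices} supply the separations that were missing in \cite{AU}. Two questions are not answered by our methods.
\begin{enumerate}
\item How large must $N$ be in Theorem \ref{thm:main}? Our bound involves Graham--Rothschild numbers, and the resulting algorithms are not practical. In the other direction, Example \ref{ex:unary} shows only that $N>|A|$ may be necessary.
\item Is universal completeness decidable for finite matrices whose logic is not algebraizable? Dywan's theorem needs no such assumption, whereas Lemmas \ref{lem:local} and \ref{lem:one} use the preservation of equations in an essential way.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AU} P.~Aglian\`o and S.~Ugolini, \emph{Structural and universal completeness in algebra and logic}, Ann. Pure Appl. Logic \textbf{175} (2024), 103391. Section numbers refer to arXiv:2309.14151.

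\bibitem{Bergman} C.~Bergman, \emph{Structural completeness in algebra and logic}, Algebraic Logic, Colloq. Math. Soc. J\'anos Bolyai, vol.~54, North-Holland, 1991, pp.~59--73.

\bibitem{BP} W.~J. Blok and D.~Pigozzi, \emph{Algebraizable logics}, Mem. Amer. Math. Soc. \textbf{77} (1989), no.~396.

\bibitem{BPT} M.~Bodirsky, M.~Pinsker and T.~Tsankov, \emph{Decidability of definability}, J. Symbolic Logic \textbf{78} (2013), 1036--1054.

\bibitem{BW} S.~Burris and H.~Werner, \emph{Sheaf constructions and their elementary properties}, Trans. Amer. Math. Soc. \textbf{248} (1979), 269--309.

\bibitem{CM} L.~M. Cabrer and G.~Metcalfe, \emph{Admissibility via natural dualities}, J. Pure Appl. Algebra \textbf{219} (2015), 4229--4253.

\bibitem{DaveySands} B.~A. Davey and B.~Sands, \emph{An application of Whitman's condition to lattices with no infinite chains}, Algebra Universalis \textbf{7} (1977), 171--178.

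\bibitem{Dywan} Z.~Dywan, \emph{Decidability of structural completeness for strongly finite propositional calculi}, Bull. Sect. Logic \textbf{7} (1978), 129--132.

\bibitem{DS} W.~Dzik and M.~M. Stronkowski, \emph{Almost structural completeness; an algebraic approach}, Ann. Pure Appl. Logic \textbf{167} (2016), 525--556.

\bibitem{Ghilardi} S.~Ghilardi, \emph{Unification in intuitionistic logic}, J. Symbolic Logic \textbf{64} (1999), 859--880.

\bibitem{Gorbunov} V.~A. Gorbunov, \emph{Algebraic Theory of Quasivarieties}, Consultants Bureau, New York, 1998.

\bibitem{GR} R.~L. Graham and B.~L. Rothschild, \emph{Ramsey's theorem for $n$-parameter sets}, Trans. Amer. Math. Soc. \textbf{159} (1971), 257--292.

\bibitem{JR} P.~Jipsen and H.~Rose, \emph{Varieties of Lattices}, Lecture Notes in Math., vol.~1533, Springer, 1992.

\bibitem{MR} G.~Metcalfe and C.~R\"othlisberger, \emph{Admissibility in finitely generated quasivarieties}, Log. Methods Comput. Sci. \textbf{9} (2013), no.~2:09, 1--19.

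\bibitem{Stronkowski} M.~M. Stronkowski, \emph{Deciding active structural completeness}, Arch. Math. Logic \textbf{59} (2020), 149--165.

\bibitem{Taylor} W.~Taylor, \emph{Residually small varieties}, Algebra Universalis \textbf{2} (1972), 33--53.

\end{thebibliography}
\end{document}
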